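\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{An elementary construction of type II characters on $\SL_n(\Z)$}
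\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, uniform in $n \geq 2$, of Boutonnet's theorem that $\SL_n(\Z)$ has uncountably many characters of type II$_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For $n \geq 3$, the group $\SL_n(\Z)$ has very few finite characters: Bekka \cite{Be07} proved that each of them either comes from a finite quotient or vanishes off the center. Infinite characters escape this rigidity. They arise from the {\em traceable} factorial representations of a group $\Gamma$, namely the unitary representations $\pi$ such that $\pi(\Gamma)''$ is a semifinite factor and the C*-algebra $C^*(\pi(\Gamma))$ contains a non-zero positive element of finite trace. The associated character is the pull-back of the trace to $C^*(\Gamma)$, and its type is that of the factor.

In \cite{Be18}, Bekka found infinitely many characters of type I$_\infty$ on $\SL_n(\Z)$ and on $\GL_n(\Q)$, and raised the question of type II$_\infty$. Boutonnet \cite{Bo22} answered it for $\SL_n(\Z)$ by inducing type II$_1$ representations from a block diagonal product of copies of $\SL_2(\Z)$. His representations come from the simple amenable groups of Juschenko and Monod \cite{JM13}. He carries them through two finite index extensions, and controls weak containment with Mackey's restriction formula and Arveson's extension theorem. The case $n=2$ is handled by a separate argument.

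The proof given here needs none of these steps. Apart from basic operator algebra, its only input is the decomposition $\PSL_2(\Z) = \Z/2\Z * \Z/3\Z$. We show directly that the C*-algebra of a single representation contains all finite matrices over a prescribed algebra. Factoriality, traceability and the absence of weak containment can all be read off from this.

Throughout, $\ell^2$ is the separable infinite dimensional Hilbert space and $\cK$ is its algebra of compact operators.

\begin{prop}\label{main prop}
Let $\Gamma = \SL_n(\Z)$ with $n \geq 2$. Let $H$ be any Hilbert space and $A \subset B(H)$ a separable C*-algebra containing $1_H$. There is a unitary representation $\pi$ of $\Gamma$ on $\ell^2 \ot H$ such that
\[ \cK \ot A \subset C^*(\pi(\Gamma)) \subset B(\ell^2) \ovt A''. \]
\end{prop}

Taking for $A$ a weakly dense separable unital subalgebra of a II$_1$ factor, we get at once the following.

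\begin{cor}\label{all factors}
For $n \geq 2$, every II$_\infty$ factor with separable predual is generated by a traceable representation of $\SL_n(\Z)$.
\end{cor}

Applied to all irrational rotation algebras simultaneously, the proposition gives the main theorem of \cite{Bo22}, with an explicit family indexed by the circle minus the roots of unity.

\begin{thm}[Boutonnet]\label{main thm}
Let $n \geq 2$. There are continuum many traceable factorial representations of $\SL_n(\Z)$ of type II$_\infty$ which are pairwise incomparable for weak containment.
\end{thm}

To prove Proposition \ref{main prop}, we encode $\cK \ot A$ in a small perturbation of a representation of $\PGL_2(\Z)$ with finite image. We then induce from the stabilizer of a plane in $\Q^n$. The projection onto the fiber over this plane turns out to be a spectral projection of a Laplacian, and its translates are matrix units.

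Several of the ideas are borrowed. Looking inside an induced representation for an operator supported on the base fiber is the strategy of \cite{Be18} and \cite{Bo22}. Lemma \ref{gap} is a quantitative form of the spectral gap property of Bekka and Kalantar \cite{BK19}, and we check its hypothesis by a covering argument in the spirit of the proofs of relative property (T) in \cite{Bu91, Sh99}. The matrix tricks of Section \ref{modular section} are variants of classical ones from the generator problem \cite{Da55, Wo69, OZ76} and from the theory of $*$-wild algebras \cite{KS00}. We prove what we need of them.

Our argument is specific to $\SL_n(\Z)$. It does not replace the general results of \cite{Bo22} on a-normal subgroups, and it does not address $\GL_n(\Q)$.

\section{Preliminaries}

All representations are unitary. For any index set $I$, we write $e_{ij}$ for the standard matrix units of $B(\ell^2(I))$.

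\subsection{Factors and weak containment}\label{rotation}

A representation $\pi$ of $\Gamma$ extends to a surjective morphism $C^*(\Gamma) \to C^*(\pi(\Gamma))$. It {\em weakly contains} $\pi'$ if $\ker \pi \subset \ker \pi'$ inside $C^*(\Gamma)$.

We recall the irrational rotation factors. Let $\Omega$ be the set of complex numbers of modulus one which are not roots of unity. For $\zeta \in \Omega$, the unitaries of $H_\zeta := \ell^2(\Z^2)$ given by
\[ u_\zeta \delta_{k,l} = \delta_{k+1,l}, \qquad v_\zeta \delta_{k,l} = \zeta^{-k}\delta_{k,l+1} \]
satisfy $u_\zeta v_\zeta = \zeta v_\zeta u_\zeta$ and generate a II$_1$ factor $R_\zeta$. Indeed, the cyclic vector $\delta_{0,0}$ defines a trace $\tau$ on $R_\zeta$, so it is separating. Conjugation by $u_\zeta$ and by $v_\zeta$ multiplies $w = u_\zeta^k v_\zeta^l$ by $\zeta^l$ and by $\zeta^{-k}$, respectively. A central element $T$ thus has $\langle T\delta_{0,0}, \delta_{k,l}\rangle = \tau(w^*T) = 0$ for $(k,l) \neq (0,0)$, and is scalar. Finally, $R_\zeta$ is infinite dimensional.

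\subsection{Induced representations}\label{induced section}

Let $\Gamma$ act transitively on a set $X$, and let $\Lambda$ be the stabilizer of a point $o$. For $a \in X$, choose $\gamma_a \in \Gamma$ with $\gamma_a o = a$, taking $\gamma_o = 1$. If $\rho$ is a representation of $\Lambda$ on $H_0$, then $\pi = \Ind_\Lambda^\Gamma(\rho)$ acts on $\ell^2(X) \ot H_0$ by
\[ \pi(g)(\delta_a \ot \xi) = \delta_{ga} \ot \rho(\gamma_{ga}^{-1} g \gamma_a)\xi. \]
For $Z \subset X$, the projection $p_Z$ onto $\ell^2(Z) \ot H_0$ satisfies $\pi(g)p_Z = p_{gZ}\pi(g)$. In particular $p := p_{\{o\}}$ commutes with $\pi(\Lambda)$, and $\Lambda$ acts on its range through $\rho$.

\begin{lem}\label{matrix units}
If $p \in C^*(\pi(\Gamma))$, then
\[ \cK(\ell^2(X)) \ot C^*(\rho(\Lambda)) \subset C^*(\pi(\Gamma)) \subset B(\ell^2(X)) \ovt \rho(\Lambda)''. \]
\end{lem}
\begin{proof}
For $a,b \in X$ and $h \in \Lambda$ we have $e_{ab} \ot \rho(h) = \pi(\gamma_a h)\,p\,\pi(\gamma_b)^*$. This gives the first inclusion. The second is clear from the formula for $\pi$.
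\end{proof}

\subsection{Many representations of the modular group}\label{modular section}

Fix a separable C*-algebra $A \subset B(H)$ containing $1_H$. Olsen and Zame \cite{OZ76} showed that $\cK \ot A$ is generated by two self-adjoint elements. We need a pair with an extra symmetry.

\begin{lem}\label{generators}
The C*-algebra $\cK \ot A$ has self-adjoint generators $x,y$ such that $\epsilon x \epsilon = x$ and $\epsilon y \epsilon = -y$ for some self-adjoint unitary $\epsilon \in B(\ell^2) \ot 1$.
\end{lem}
\begin{proof}
Choose generators $(a_k)_{k \geq 1}$ of $A$ with $1 \leq a_k \leq 2$, and put
\[ x = \sum_{k} 2^{-k} e_{kk} \ot 1, \qquad y = \sum_{k} 2^{-k}(e_{k,k+1} + e_{k+1,k}) \ot a_k, \qquad \epsilon = \sum_{k} (-1)^k e_{kk} \ot 1. \]
The two relations are clear. The algebra $C^*(x,y)$ contains the spectral projections $e_{kk} \ot 1$ of $x$. Cutting $y$ with them, we see that it contains $b_k = e_{k,k+1} \ot a_k$. Functional calculus on $b_kb_k^*$ gives $e_{kk} \ot a_k^{\pm 1}$, and hence $e_{k,k+1} \ot 1$. These elements generate $\cK \ot A$.
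\end{proof}

Let $s,t,r \in \PGL_2(\Z)$ be the classes of $\mat{0}{-1}{1}{0}$, $\mat{0}{-1}{1}{1}$, $\mat{0}{1}{1}{0}$. Then $\PSL_2(\Z)$ is the free product $\langle s \rangle * \langle t \rangle$, and $\PGL_2(\Z) = \PSL_2(\Z) \rtimes \langle r \rangle$ has the presentation
\begin{equation}\label{presentation}
s^2 = t^3 = r^2 = 1, \qquad rsr = s, \qquad rtr = t^{-1}.
\end{equation}
In this group, $(st)^3 = \mat{1}{3}{0}{1}$ and $r(st)^3r = \mat{1}{0}{3}{1}$.

\begin{lem}\label{modular}
For every $\eta > 0$ there is a representation $\sigma$ of $\PGL_2(\Z)$ on $\ell^2 \ot H$, with values in $B(\ell^2) \ovt A''$, such that
\begin{enumerate}
\item $\|\sigma(g) - 1\| < \eta$ for $g = \mat{1}{3}{0}{1}$ and $g = \mat{1}{0}{3}{1}$;
\item $C^*(\sigma(\PSL_2(\Z)))$ contains $\cK \ot A$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\C^3 \ot \ell^2 \simeq \ell^2$, we may work on $\C^3 \ot \ell^2 \ot H$. We index the basis of $\C^3$ by $\Z/3\Z$, and fix a primitive cube root of unity $\omega$. Take $x,y,\epsilon$ as in Lemma \ref{generators}. For small $\lambda \geq 0$, the operators
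\[ w_0 = \left(\tfrac13 - 2\lambda x\right)^{1/2}, \qquad w_{\pm 1} = \left(\tfrac13 + \lambda x \pm \lambda y\right)^{1/2} \]
are positive and invertible. As $\sum_j w_j^2 = 1$, the operator $P = \sum_{i,j} e_{ij} \ot w_iw_j$ is a projection. Put
\[ \sigma(s) = 2P - 1, \qquad \sigma(t) = \sum_j \omega^j e_{jj} \ot 1, \qquad \sigma(r) = \sum_j e_{j,-j} \ot \epsilon. \]
These unitaries lie in $B(\C^3 \ot \ell^2) \ovt A''$ and satisfy \eqref{presentation}, the relation $rsr = s$ coming from $\epsilon w_j \epsilon = w_{-j}$. So they define a representation, which depends norm continuously on $\lambda$.

(1) When $\lambda = 0$, the range of $P_j := \sigma(t)^jP\sigma(t)^{-j}$ is $\C(1,\omega^j,\omega^{2j}) \ot \ell^2 \ot H$. Thus $P_0,P_1,P_2$ are pairwise orthogonal with sum $1$, and
\[ \sigma((st)^3) = \sigma(s \cdot tst^{-1} \cdot t^2st^{-2}) = (2P_0 - 1)(2P_1-1)(2P_2-1) = 1. \]
By continuity, (1) holds for all sufficiently small $\lambda$.

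(2) The algebra $C^*(\sigma(s),\sigma(t))$ contains the spectral projections $e_{jj} \ot 1$ of $\sigma(t)$, hence all the $e_{ij} \ot w_iw_j$. Functional calculus on $e_{jj} \ot w_j^2$ gives $e_{jj} \ot w_j^{-1}$. So the algebra contains every $e_{ij} \ot 1$, and then every $e_{ij} \ot w_k^2$. As soon as $\lambda > 0$, it therefore contains $e_{ij} \ot x$ and $e_{ij} \ot y$, which generate $M_3(\C) \ot \cK \ot A$.
\end{proof}

\section{Proof of the main results}

\subsection{A general result}

We keep the notation of Section \ref{induced section}.

\begin{lem}\label{gap}
Let $E \subset \Lambda$ be finite and non-empty. Suppose that for each $g \in E$ there is a set $Z_g \subset X$ with $gZ_g \subset Z_g$, and that the sets $Z_g \setminus gZ_g$ cover $X \setminus \{o\}$. If $\|\rho(g) - 1\| < \frac{1}{2|E|}$ for all $g \in E$, then $p \in C^*(\pi(\Gamma))$.
\end{lem}
\begin{proof}
The positive operator $\Delta = \sum_{g \in E} (\pi(g) - 1)^*(\pi(g) - 1)$ commutes with $p$, and the assumption on $\rho$ gives $\|\Delta p\| < \frac{1}{4|E|}$. Let $\xi$ be a unit vector with $p\xi = 0$. For $g \in E$,
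\[ \|p_{Z_g \setminus gZ_g}\xi\|^2 = \|p_{Z_g}\xi\|^2 - \|p_{gZ_g}\xi\|^2 = \|p_{gZ_g}\pi(g)\xi\|^2 - \|p_{gZ_g}\xi\|^2 \leq 2\|\pi(g)\xi - \xi\|. \]
Summing over $E$ yields $1 \leq 2\sum_{g \in E} \|\pi(g)\xi - \xi\|$, so $\langle \Delta\xi,\xi\rangle \geq \frac{1}{4|E|}$ by the Cauchy--Schwarz inequality. Hence $p = f(\Delta)$ for any continuous function $f$ equal to $1$ on $[0,\|\Delta p\|]$ and to $0$ on $[\frac{1}{4|E|},\infty)$.
\end{proof}

\subsection{The case of $\SL_n(\Z)$}

Let $\Gamma = \SL_n(\Z)$ with $n \geq 2$, and write $z_1,\dots,z_n$ for the coordinates on $\Q^n$. Our base point is the plane
\[ V = \{z \in \Q^n \mid z_j = 0 \text{ for all } j \geq 3\}. \]
Let $X$ be its $\Gamma$-orbit in the set of planes, and $\Lambda$ its stabilizer. For $i \in \{1,2\}$ and $k \in \{1,\dots,n\} \setminus \{i\}$, let $g_{ik} \in \Lambda$ be the elementary matrix which replaces $z_i$ by $z_i + 3z_k$ and leaves the other coordinates unchanged. Let $E$ be the set of these matrices.

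\begin{lem}\label{cover}
There are sets $Z_g \subset X$, $g \in E$, such that $gZ_g \subset Z_g$ and the sets $Z_g \setminus gZ_g$ cover $X \setminus \{V\}$.
\end{lem}
\begin{proof}
Given $W \in X \setminus \{V\}$, take the least $j \geq 3$ such that $z_j$ does not vanish identically on $W$, and consider the line $L(W) = W \cap \{z_j = 0\}$. Every $g \in E$ leaves $z_3,\dots,z_n$ unchanged, so $L(gW) = gL(W)$. For $g = g_{ik}$, put
\[ Z_g = \{W \in X \setminus \{V\} \mid z_k \neq 0 \text{ and } z_i/z_k \geq -1 \text{ on } L(W) \setminus \{0\}\}. \]
Since $g$ adds $3$ to the ratio $z_i/z_k$, we have $gZ_g \subset Z_g$, and $Z_g \setminus gZ_g$ is defined by the condition $-1 \leq z_i/z_k < 2$. Any $W \neq V$ meets this condition if we take for $z_k$ a coordinate of largest absolute value on $L(W)$, and for $i$ an element of $\{1,2\} \setminus \{k\}$.
\end{proof}

For $n = 2$ the set $X \setminus \{V\}$ is empty, and the induction below is trivial.

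\begin{proof}[Proof of Proposition \ref{main prop}]
The action of $\Lambda$ on $V \cap \Z^n = \Z^2$ defines a homomorphism $q: \Lambda \to \PGL_2(\Z)$ whose image contains $\PSL_2(\Z)$. It sends $g_{12}$ to $\mat{1}{3}{0}{1}$, $g_{21}$ to $\mat{1}{0}{3}{1}$, and the other elements of $E$ to $1$.

Take $\sigma$ from Lemma \ref{modular} with $\eta = \frac{1}{2|E|}$, and set $\rho = \sigma \circ q$ and $\pi = \Ind_\Lambda^\Gamma(\rho)$. Lemmas \ref{gap} and \ref{cover} show that $p \in C^*(\pi(\Gamma))$. Since $\cK \ot A \subset C^*(\rho(\Lambda)) \subset B(\ell^2) \ovt A''$, Lemma \ref{matrix units} gives
\[ \cK(\ell^2(X) \ot \ell^2) \ot A \subset C^*(\pi(\Gamma)) \subset B(\ell^2(X) \ot \ell^2) \ovt A''. \]
It remains to identify $\ell^2(X) \ot \ell^2$ with $\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
With the notation of Section \ref{rotation}, let $u = \bigoplus_\zeta u_\zeta$ and $v = \bigoplus_\zeta v_\zeta$ act on $H = \bigoplus_{\zeta \in \Omega} H_\zeta$. Let $\pi$ be given by Proposition \ref{main prop} for the separable algebra $A = C^*(u,v)$.

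Each subspace $\ell^2 \ot H_\zeta$ is invariant under $B(\ell^2) \ovt A''$, so it carries a subrepresentation $\pi_\zeta$ of $\pi$. Restricting the two inclusions of the proposition to this subspace, we obtain
\[ \cK \ot C^*(u_\zeta,v_\zeta) \subset C^*(\pi_\zeta(\Gamma)) \subset B(\ell^2) \ovt R_\zeta. \]
The left hand side is weakly dense in the right hand side, so $\pi_\zeta(\Gamma)''$ is the II$_\infty$ factor $B(\ell^2) \ovt R_\zeta$. Moreover $C^*(\pi_\zeta(\Gamma))$ contains the non-zero finite projection $e_{11} \ot 1$, so $\pi_\zeta$ is traceable.

Finally, given $\zeta \in \Omega$, the proposition provides $c \in C^*(\Gamma)$ with $\pi(c) = e_{11} \ot (uv - \zeta vu)$. For every $\zeta' \in \Omega$,
\[ \pi_{\zeta'}(c) = (\zeta' - \zeta)\, e_{11} \ot v_{\zeta'}u_{\zeta'}, \]
which vanishes exactly when $\zeta' = \zeta$. Therefore $\pi_\zeta$ does not weakly contain $\pi_{\zeta'}$ for any $\zeta' \neq \zeta$.
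\end{proof}

\end{document}
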